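\documentclass[oneside,a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\FB}{\mathfrak B}
\newcommand{\FP}{\mathfrak P}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\title{\large\textbf{UNIVERSALITY OF THE FUNDAMENTAL GROUPS OF RANDOM $3$-MANIFOLDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

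\begin{abstract}
A symmetric integer matrix $X$ determines a framed pure braid, in which strands $i$ and $j$ twist $X_{ij}$ times. Surgery on its closure gives a closed $3$-manifold whose first homology is the cokernel of $X$. We prove that if the upper triangular entries of $X$ are independent and $\varepsilon$-balanced, then the profinite completion of the whole fundamental group has a universal limiting distribution. The limit is the measure that Sawin and Wood obtained from Dunfield--Thurston random Heegaard splittings. This lifts the universality theorems for random symmetric matrices and for sandpile groups of random graphs to non-abelian groups. It also shows that the cokernel distribution of random $p$-adic Hermitian matrices governs the homology of cyclic covers.
\end{abstract}

\section{Introduction}\label{S1}

\subsection{Distribution of random cokernels and random $3$-manifold groups}

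Friedman and Washington \cite{FW89} showed that the cokernel of a large Haar random matrix over $\Z_p$ follows the Cohen--Lenstra distribution. Limit laws of this kind are now known to need very little from the entries.

\begin{definition}
Let $0<\varepsilon<1$. A random integer is \emph{$\varepsilon$-balanced} if every residue class modulo every prime has probability at most $1-\varepsilon$. We call a random symmetric integer matrix $X$ \emph{$\varepsilon$-balanced} if the $X_{ij}$ with $i\le j$ are independent $\varepsilon$-balanced integers.
\end{definition}

Wood \cite{Woo17} proved that the Sylow subgroups of the cokernel of such a matrix have a limiting distribution independent of the laws of the entries, and that sandpile groups of Erd\H{o}s--R\'enyi graphs have the same limit. Lee \cite{Lee23} proved universality for Hermitian matrices over quadratic extensions of $\Q_p$. Later work treats pairings \cite{Hod23}, all primes at once \cite{NW25}, rates of convergence \cite{She26} and the sharp sparsity threshold \cite{JLY26}.

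The symmetric and Hermitian distributions are parts of a single non-abelian one. The first homology of a closed oriented $3$-manifold carries a symmetric linking pairing, the homology groups of its Galois covers carry Hermitian pairings, and all these groups are determined by the fundamental group. Dunfield and Thurston \cite{DT06} studied Heegaard splittings glued by a long random walk on the mapping class group. Sawin and Wood \cite{SW24} proved that, as the length of the walk and then the genus tend to infinity, the profinite completion $\widehat{\pi_1}$ converges in distribution to an explicit measure $\mu_{\rm SW}$. It lives on the space of profinite groups with finitely many open subgroups of each index. The topology is generated by the conditions that a given finite group is, or is not, a quotient.

All $3$-manifolds below are closed, connected and oriented, and homology has integer coefficients. For a finite group $G$ and $\tau\in H_3(G)$, let $\Sur_\tau(M,G)$ be the set of surjections $\pi_1(M)\to G$ that send the fundamental class to $\tau$. Put
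$$N_G:=\frac{|[G,G]|\,|H_2(G)|}{|H_3(G)|}.$$

\begin{theorem}[Sawin--Wood \cite{SW24}]\label{SW}
Let $(M_n)$ be random $3$-manifolds such that $\EE(\#\Sur_\tau(M_n,G))\to N_G$ for every finite group $G$ and every $\tau\in H_3(G)$. Then $\widehat{\pi_1}(M_n)$ converges in distribution to $\mu_{\rm SW}$.
\end{theorem}

The conclusion is stated in \cite{SW24} for random Heegaard splittings, but the model enters the proof only through these limits of moments. The inclusion--exclusion formula of \cite[Section 5]{SW24} holds for every $3$-manifold group, the convergence theorem \cite[Proposition 4.6]{SW24} concerns general sequences of random groups, and \cite[Section 7]{SW24} evaluates the resulting sum of the numbers $N_G$.

Wood \cite{Woo22} has pointed to universality for non-abelian random groups as a largely unexplored direction. For groups with \emph{independent} relations, the analogues of matrices without symmetry, Jung and Lee \cite{JL26} recently proved universality with sharp thresholds (see also the work of Gorokhovsky discussed there). The relations of a $3$-manifold group are tied to each other by duality. Liu \cite{Liu22} built an algebraic pro-$\ell$ model with the Dunfield--Thurston moments, and Wan and Zou \cite{WZ26} studied hyperbolicity in a model of random surgery. To our knowledge, no universality theorem was known for $\mu_{\rm SW}$.

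\subsection{The $3$-manifold of a symmetric matrix}

Let $\FB_n=\Z^n\rtimes B_n$ be the framed braid group. It is generated by the positive crossings $\sigma_1,\dots,\sigma_{n-1}$ and the framing twists $t_1,\dots,t_n$. Words are read from left to right and drawn downwards, so the left strand of $\sigma_k$ passes under. The subgroup $\FP_n$ of framed pure braids is generated by the $t_i$ and by Artin's elements
$$A_{ij}:=\sigma_i^{-1}\cdots\sigma_{j-2}^{-1}\,\sigma_{j-1}^2\,\sigma_{j-2}\cdots\sigma_i\qquad(i<j).$$
For $b\in\FP_n$, let $M(b)$ be the result of surgery on the closure of $b$. Equivalently, $M(b)$ is the open book whose page is a disc with $n$ holes and whose monodromy is $b$. Every $3$-manifold has this form \cite{Lic62,GA75}.

Fix an integer $\lambda$. For a symmetric $n\times n$ integer matrix $X$, define
$$\beta(X):=\prod_{i=1}^n t_i^{X_{ii}}\prod_{i<j}\bigl(A_{ij}\,t_i^\lambda t_j^\lambda\bigr)^{X_{ij}},\qquad M_\lambda(X):=M(\beta(X)),$$
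with the pairs $(i,j)$ in lexicographic order. For $\lambda=0$ the linking matrix is $X$, so $H_1(M_0(X))=\operatorname{cok}(X)$. The parameter $\lambda$ is included to cover graph Laplacians.

\subsection{Main results and the structure of the paper}

\begin{theorem}\label{main}
For each $n$, let $X_n$ be an $\varepsilon$-balanced random symmetric $n\times n$ integer matrix. Then $\widehat{\pi_1}(M_\lambda(X_n))$ converges in distribution to $\mu_{\rm SW}$.
\end{theorem}

For example, let $S$ be a finite set of primes. By the formula for $\mu_{\rm SW}$ in \cite[Section 1]{SW24}, the probability that $\pi_1(M_\lambda(X_n))$ has trivial pro-$S$ completion tends to
$$\prod_{p\in S}\prod_{j\ge1}(1+p^{-j})^{-1}\prod_N e^{-|H_2(N)|/|\operatorname{Out}(N)|},$$
where $N$ runs over the non-abelian finite simple $S$-groups. Theorem \ref{main} follows from Theorem \ref{SW} and the next result, whose proof occupies the rest of the paper.

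\begin{theorem}\label{moments}
Let $X_n$ be as in Theorem \ref{main}. For every finite group $G$, every $\tau\in H_3(G)$ and every $\delta>0$,
$$\EE(\#\Sur_\tau(M_\lambda(X_n),G))=N_G+O_{G,\varepsilon,\delta}\bigl(\exp(-n^{1-\delta})\bigr).$$
\end{theorem}

Given a graph on $\{0,\dots,n\}$ with adjacency matrix $(a_{ij})$, take $X_{ij}=a_{ij}$ for $1\le i<j\le n$, $X_{ii}=-a_{0i}$ and $\lambda=-1$. The linking matrix is then minus the reduced Laplacian. So the abelianization of $\pi_1(M_{-1}(X))$ is the sandpile group, and we get a non-abelian form of Wood's theorem on random graphs.

\begin{corollary}
For the Erd\H{o}s--R\'enyi graph with fixed edge probability $0<q<1$, the group $\widehat{\pi_1}(M_{-1}(X))$ converges in distribution to $\mu_{\rm SW}$.
\end{corollary}

The unramified Hermitian distribution of \cite{Lee23} appears in cyclic covers. Let $p$ be a prime, let $d\ge3$ divide $p+1$, and let $\OO=\Z_p[\zeta_d]$, the ring of integers of the unramified quadratic extension $K$ of $\Q_p$. A surjection $\chi:\pi_1(M)\to\Z/d\Z$ defines a cover $M_\chi$ and an $\OO$-module $H_\chi:=H_1(M_\chi)\otimes_{\Z[\Z/d\Z]}\OO$.

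\begin{corollary}\label{herm}
For $M=M_\lambda(X_n)$ and every finite $\OO$-module $A$,
$$\lim_{n\to\infty}\EE(\#\{\chi:H_\chi\cong A\})=\frac{\#\{\text{perfect Hermitian pairings }A\times A\to K/\OO\}}{|\Aut_\OO(A)|}\prod_{i\ge1}\Bigl(1+\frac{(-1)^i}{p^i}\Bigr).$$
\end{corollary}

For abelian $G$ the moments factor after a Fourier transform. For general $G$ they count the fixed points of a random permutation in which each of about $n^2/2$ non-commuting generators is used only once. We proceed in three steps.

In Section \ref{S2} we classify the relevant orbits of $\FP_n$, which identifies the constant $N_G$. This is a framed version of the Conway--Parker argument \cite{FV91,Woo21}.

Sections \ref{S3} and \ref{S4} treat entries that are uniform on $\{0,1\}$. Each strand then performs a random walk on $G$ whichever way the diagram is read, a property similar to dual unitarity of quantum circuits \cite{BKP19}. The main difficulty comes from surjections that lie almost entirely in a proper subgroup. Wood's notion of depth \cite{Woo17} is not preserved along the braid, and we replace it by an average over $2n$ ways of exposing the diagram.

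For other entries the random walk property fails. In Section \ref{S5} we join the two laws by a holomorphic family of complex measures and transfer the estimates by Harnack's inequality and the three circles theorem. The first of these transfers is in the spirit of Harnack equivalence of contractions \cite{Foi74}.

Throughout, $G$ is a fixed non-trivial finite group and $n$ is large. The constants $c,C>0$ and implied constants depend only on $G$ and $\varepsilon$. Groups and operators act on the right, and $\ell^2$ norms use counting measure.

\section{Orbits of framed pure braids}\label{S2}

A \emph{state} is a pair $a=(x,r)\in G\times G$. We call $x(a):=x$ its \emph{colour}, $r$ its \emph{coordinate} and $rxr^{-1}$ its \emph{label}. Put $a\cdot g:=(g^{-1}xg,rg)$, which has the same label. The group $\FB_n$ acts on $n$-tuples of states by
\begin{equation}\label{action}
\sigma_k:(a_k,a_{k+1})\mapsto(a_{k+1},\,a_k\cdot x(a_{k+1})),\qquad t_k:a_k\mapsto a_k\cdot x(a_k).
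\end{equation}
The label and the conjugacy class of the colour are constant along each strand. The induced action on $G^n$ preserves the subgroup generated by the colours. Left multiplication of the coordinate of a strand by a fixed element commutes with the action.

We call $x\in G^n$ a \emph{solution} for $b\in\FP_n$ if $b$ fixes $(x,1):=((x_i,1))_i$. The colours obey the Wirtinger relations and the coordinates record the framed longitudes. Hence solutions correspond to homomorphisms $\pi_1(M(b))\to G$, with $x_i$ the image of the $i$-th meridian. Let $\tau(b,x)\in H_3(G)$ be the image of the fundamental class. For an interval $I$ of positions, let $\FP_I$ be the group of framed pure braids supported on $I$.

\begin{lemma}\label{tau}
\begin{enumerate}
\item The map $b\mapsto\tau(b,x)$ is a homomorphism on the stabilizer of $(x,1)$ in $\FP_n$.
\item For $h\in\FB_n$ we have $\tau(h^{-1}bh,xh)=\tau(b,x)$.
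\item For $b\in\FP_I$, the class $\tau(b,x)$ is unchanged if the strands outside $I$ are deleted.
\item Every element of $H_3(G)$ equals $\tau(b,x)$ for some $n$, $b$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the page. Using a mapping cylinder, embed $\Sigma$ in a $K(G,1)$ space $B$ so as to induce $x$. Then $H_3(B)\cong H_3(B,\Sigma)$. The classifying map of $M(b)$, cut along a page, is a homotopy rel $\partial\Sigma$ from the inclusion to its composite with the monodromy. As a map of $\Sigma\times[0,1]$ relative to its boundary, this homotopy represents $\tau(b,x)$ in $H_3(B,\Sigma)$. Concatenating homotopies adds their classes, which gives (1).

Conjugate braids have isotopic closures, which gives (2). A strand outside $I$ contributes a connected summand $S^1\times S^2$, and $H_3(\Z)=0$, which gives (3). Every class in $H_3(G)$ is represented by a $3$-manifold, and every $3$-manifold is some $M(b)$, which gives (4).
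\end{proof}

For $x\in G^n$, let $\Gamma_x$ be the kernel of the homomorphism in (1), and put $Y_x:=\Gamma_x\backslash\FB_n$. We call the $\FP_n$-orbits in $Y_x$ \emph{sheets}. They are indexed by permutations and have equal size. A point $\Gamma_xh$ carries the tuple of states $(x,1)h$. On one sheet the labels are fixed, so this tuple is determined by its coordinates, and at most $|H_3(G)|$ points carry the same tuple.

\begin{proposition}\label{orbits}
There is $d_0=d_0(G)$ with the following property. Fix a sheet and an interval $I$ such that each conjugacy class contains at least $d\ge d_0$ of the labels in $I$.
\begin{enumerate}
\item Two points of the sheet with the same coordinates outside $I$ lie in the same $\FP_I$-orbit. Every tuple of states on the sheet is carried by exactly $|H_3(G)|$ points.
\item For every choice of coordinates outside $I$, the sheet has $(1+O(e^{-cd}))|G|^{|I|}/N_G$ points with these coordinates.
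\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal C$ be a set of representatives of the conjugacy classes. After left translations of the coordinates we may assume that all labels lie in $\mathcal C$. Call a state with label in $\mathcal C$ a \emph{letter}. There are $e:=|G|$ letters with each label. We use Jordan's theorem that a subset of $G$ meeting every conjugacy class generates $G$.

\emph{Step 1: stabilization.} Let $\mathcal M$ be the monoid generated by the letters, with relations $ab=b(a\cdot x(b))$ and $a=a\cdot x(a)$. Its elements are the framed braid orbits of words, and it is graded by the numbers of letters with each label. For letters $a,b$ we have $ba^e=a^eb=b(a\cdot x(b))^e$. Hence $a^e$ is central, and
\begin{equation}\label{block}
a^ev=(a\cdot g)^ev\quad\text{for all }g\in G,\text{ if all labels occur in }v.
\end{equation}
This identity is realized by moving the $e$ strands as a block, and the other strands keep their letters.

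Suppose that a word contains all labels, and more than $e^2$ letters with some label. Then $e+1$ of these letters are equal. We move $e$ of them to the front and apply \eqref{block}. So the word equals in $\mathcal M$ a word that starts with any prescribed letter with this label. Thus, in multidegrees with all entries at least $e^2$, left multiplication by a letter is surjective between graded pieces. Beyond such a multidegree whose graded piece has the least cardinality, these maps are bijective. In particular, for a fixed word $u$, every word of large multidegree equals $uv$ for some $v$ containing all labels.

\emph{Step 2: the group completion.} Let $F$ be the free group on $\mathcal C$, let $R=\ker(F\to G)$ and let $U=F/[F,R]$. This is a central extension of $G$, so $G$ acts on $U$ by conjugation. By Hopf's formula, $U':=[U,U]$ has order $|[G,G]||H_2(G)|$. Send a letter with coordinate $r$ to the conjugate by $r$ of the generator given by its label. This defines a homomorphism $\Theta:\mathcal M\to U$.

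In the group completion $U_0$ of $\mathcal M$ we have $u^{-1}au=a\cdot x(u)$, where $x:U_0\to G$ is the product of colours. So $U_0$ is a central extension of $G$, and it is generated by the letters with coordinate $1$. These letters define a surjection $U\to U_0$ whose composite with $\Theta$ is the identity. Hence $U_0=U$.

Every letter divides the central element $z_0=\prod_aa^e$, so $U_0=\mathcal M[z_0^{-1}]$. By Step 1, $\Theta$ is injective in each large multidegree. Its image there lies in one coset of $U'$. It is the whole coset, because $z_0^kU'\subset\Theta(\mathcal M)$ for some $k$ and we can append letters.

\emph{Step 3: pure braids.} In a word of large multidegree, call two strands equivalent if their transposition is induced by a framed braid fixing the word. This is an equivalence relation, and it is transported by braids. Two strands with the same letter are equivalent: bring them together and apply $\sigma_kt_{k+1}^{-1}$. Now bring the word into the form $z_0v$ and apply \eqref{block}. This shows that any two strands with the same label are equivalent. Therefore two words of large multidegree with the same sequence of labels and the same value of $\Theta$ differ by a framed \emph{pure} braid.

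\emph{Step 4: proof of (1).} The value of $\Theta$ is constant on the sheet. So two points that agree outside $I$ have the same value of $\Theta$ on $I$, and by Step 3 we may assume that they carry the same tuple of states. Given $\tau\in H_3(G)$, choose $(b_\tau,x_\tau)$ as in Lemma \ref{tau}(4). By Step 1, a framed braid supported on $I$ makes the colours on $I$ begin with $x_\tau$. Conjugating $b_\tau$ by this braid gives an element of $\FP_I$ that fixes the tuple and has class $\tau$. By Lemma \ref{tau}, there are $|H_3(G)|$ points carrying the tuple, and they lie in one $\FP_I$-orbit.

\emph{Step 5: proof of (2).} By Step 3, the tuples on the sheet are all those with the given labels and the given value of $\Theta$. Choose the coordinates in $I$ uniformly at random. The law of $\Theta$ on $I$ is a convolution of conjugation-invariant measures on $U$, so the factors can be reordered. By Step 2, a bounded number of factors of each label have a convolution with full support on a coset of $U'$. We can form at least $cd$ such groups of factors. So $\Theta$ is uniform on its coset up to $O(e^{-cd})$, and (2) follows from (1).
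\end{proof}

\section{Moments}\label{S3}

By Section \ref{S2}, the moments count solutions for $\beta(X)$. In this section we describe several ways to cut the closed braid open, and we prove the random walk estimates that will be applied to its strands.

Give the strip $\{(i,j)\in\Z^2:0\le j-i\le n\}$ the product order, and read the indices of $X$ modulo $n$. To $(i,j)$, with $k=j-i$, attach the \emph{gate}
$$g_{ij}:=\begin{cases}t_1^{X_{ii}}&(k=0),\\ \sigma_k^{-1}(\sigma_k^2t_k^\lambda t_{k+1}^\lambda)^{X_{ij}}&(0<k<n),\\ t_n^{X_{ii}}&(k=n).\end{cases}$$
Incomparable gates commute, since their values of $k$ differ by at least $2$.

A \emph{cut} is an order ideal of the strip that differs from $\{i\le0\}$ in a finite set. Put $J_\theta:=\{i\le\theta\}$. For cuts $J\subset J'$, let $W(J,J')=W(J'\setminus J)$ be the product of the gates in $J'\setminus J$ in any increasing order. Extend this to all pairs of cuts by $W(J,J')W(J',J'')=W(J,J'')$. The permutation of $W(J,J')$ does not depend on $X$. We number the strands by their positions at $J_0$. Then strand $i \bmod n$ moves to the right through row $i$, and strand $j\bmod n$ moves to the left through column $j$.

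Let $\Delta=\Delta_n$ be the positive half twist and let $\gamma(i,j):=(j,i+n)$. Then $g_{\gamma(i,j)}\Delta=\Delta g_{ij}$. Put $\beta_J:=W(J,\gamma J)\Delta$. For $J=J_\theta$, $\{j\le\theta\}$ and $\{i+j\le0\}$ we have $J\subset\gamma J$, and $\gamma J\setminus J$ is respectively
\begin{equation}\label{domains}
\{\theta<i\le j\le\theta+n\},\qquad\{i\le\theta<j\},\qquad\{0<i+j\le n\}.
\end{equation}
Each of these sets uses every upper triangular entry of $X$ exactly once.

\begin{lemma}\label{cuts}
We have $\beta_{J_0}=\beta(X)$ and $\beta_{J'}=W(J,J')^{-1}\beta_JW(J,J')$.
\end{lemma}

\begin{proof}
The second claim holds because $W(J,J')\beta_{J'}=W(J,\gamma J)W(\gamma J,\gamma J')\Delta=\beta_JW(J,J')$. For the first, each strand receives the same number of framing twists on both sides, so we may ignore them. Let $\omega=\sigma_{n-1}\cdots\sigma_1$. Then $\Delta_n=\Delta_{n-1}\omega$, $\omega^{-1}\sigma_k\omega=\sigma_{k+1}$ for $k\le n-2$, and
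$$\sigma_1^{2X_{12}-1}\cdots\sigma_{n-1}^{2X_{1n}-1}\,\omega=A_{12}^{X_{12}}\cdots A_{1n}^{X_{1n}}.$$
The claim follows by induction on $n$.
\end{proof}

So we may count solutions at any cut. At the cut $J$, a solution is a tuple $x$ with $(x,1)\beta_J=(x,1)$.

Let $\xi_0,\xi_1,\dots$ be independent and uniform on $\{0,1\}$; we call such variables \emph{Bernoulli}. For $y\in G$ and a word $z=(z_1,\dots,z_\ell)\in G^\ell$, put
\begin{gather*}
R(y,z):=y^{\lambda(\xi_1+\dots+\xi_\ell)}z_1^{\xi_1}\cdots z_\ell^{\xi_\ell},\\
\varphi_0(z):=\max_{y,g}\PP(R(y,z)=g),\qquad\varphi(y,z):=\max_g\PP(y^{\xi_0}R(y,z)=g).
\end{gather*}
Then $|G|^{-1}\le\varphi(y,z)\le\varphi_0(z)$. Both functions are invariant under simultaneous conjugation, and $\varphi_0(z)\le\varphi_0(z')$ when $z'$ is a subinterval of $z$.

\begin{remark}\label{walk}
Consider a crossing with $X_{ij}\in\{0,1\}$. If $X_{ij}=1$, the state of the row strand is multiplied by the colour of the column strand, and both coordinates are multiplied on the left by the $\lambda$-th powers of their labels. If $X_{ij}=0$, the state of the column strand is multiplied by the inverse of the colour of the row strand. Nothing else changes. In particular, a strand affects the other one only when its own colour is the same on both sides of the crossing.

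Now follow one strand, from a given state, through $\ell$ consecutive crossings with independent Bernoulli entries. Suppose that the colours $z_1,\dots,z_\ell$ of the strands it meets are prescribed on \emph{either} side of it. For a row followed forwards or a column followed backwards, its final coordinate is distributed as a left translate of $R(y,z)$, where $y$ is its initial colour. In the other two cases the same holds with $y$ and all $z_j$ inverted. If we begin with the framing gate at the end of a row, it supplies the extra factor $y^{\pm\xi_0}$.
\end{remark}

Let $\widehat G=\Z/|G|\Z\times G$, and write $\hat g=(1,g)$ for $g\in G$. For a non-empty subinterval $I$ of a word $z$, put $K_I:=\langle\hat z_j:j\in I\rangle$ and $H_I:=K_I\cap G$. Then $|K_I|=|G||H_I|$, and exactly $|H_I|$ elements $g\in G$ satisfy $\hat g\in K_I$.

\begin{lemma}\label{LO}
Let $I_1,\dots,I_t$ be disjoint subintervals of $z$.
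\begin{enumerate}
\item If each of them meets every conjugacy class, then $R(y,z)$ is within $O(e^{-ct})$ of uniform in total variation.
\item If each $|H_{I_\nu}|\ge h$, then $\varphi_0(z)\le1/h+O(t^{-1/2})$.
\item Suppose that all $K_{I_\nu}$ equal $K$, and that one of $y,z_1,\dots,z_\ell$ lies outside $H=K\cap G$. Then $\varphi(y,z)\le1/(2|H|)+O(t^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat G$ act on $G$ by $r*(a,g)=y^{\lambda a}rg$. Stabilizers have order $|G|$, and every $K_I$-orbit is a union of cosets $rH_I$. The interval $I$ acts on $\ell^2(G)$ by the doubly stochastic matrix $Q_I=\prod_{j\in I}\frac12(1+\hat z_j)$. Let $\Pi_K$ denote averaging over $K$. We claim that
\begin{equation}\label{drop}
\|f-f\Pi_{K_I}\|\le C\eta,\qquad\text{where }\eta^2=\|f\|^2-\|fQ_I\|^2.
\end{equation}
We use induction on $|K_I|$, the empty word being trivial. Let $z_j$ be the first letter at which the whole of $K_I$ is generated, and let $K'$ be generated by the earlier letters. By induction, $f$ is within $O(\eta)$ of $f\Pi_{K'}$, and hence so is its image $f'$ just before step $j$. The parallelogram law gives $\|f'-f'\hat z_j\|\le2\eta$. So every element of $K_I$ moves $f\Pi_{K'}$ by $O(\eta)$, which proves \eqref{drop}. In particular $\|Q_I-\Pi_{K_I}\|\le1-c$.

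In (1), each interval contains the letter $1$ and generates $G$, so $K_{I_\nu}=\widehat G$. This gives (1). In (2), the squared norm of the law of the walk drops by at most $1/t$ across one of the intervals. There the law is within $O(t^{-1/2})$ of a $K_{I_\nu}$-invariant law, and later steps do not increase the largest atom.

For (3), suppose first that all $\hat z_j$ lie in $K$. Up to $O(e^{-ct})$, the law is the average of the uniform measures on the orbits $1*K$ and $y*K$, which have equal size. We are done unless $1*K=H$. In that case $y^\lambda z_j\in H$ for all $j$, so the hypothesis forces $y\notin H$. Then the two orbits are disjoint and the bound holds.

Suppose next that some $\hat z_j\notin K$. Form $\lfloor\sqrt t\rfloor$ groups of $\lfloor\sqrt t\rfloor$ consecutive intervals. If the convex hull of each group contains a letter outside $K$, apply (2) to the hulls with $h=2|H|$. Otherwise some maximal run of letters in $K$ acts as $\Pi_K+O(e^{-c\sqrt t})$, and it is adjacent to a letter $\hat g\notin K$. It suffices to show that the entries of $\frac12(1+\hat g)\Pi_K$ are at most $1/(2|H|)$; the opposite order follows by transposing and using $\hat g^{-1}$. If $r$ and $r*\hat g$ lie in different $K$-orbits, the bound for row $r$ is clear. If they lie in the same orbit, then $K$ does not contain the stabilizer of $r$, so this orbit has at least $2|K|/|G|=2|H|$ points.
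\end{proof}

For $x\in G^n$ and $1\le m\le n$, define
\begin{gather*}
\varphi_m^+(x):=\varphi(x_1,(x_2,\dots,x_m)),\qquad\varphi_m^-(x):=\varphi(x_n^{-1},(x_{n-1}^{-1},\dots,x_{n-m+1}^{-1})),\\
w(x):=\prod_{m=1}^n\bigl(\varphi_m^+(x)\varphi_m^-(x)\bigr)^{1/2}.
\end{gather*}

\begin{lemma}\label{weights}
\begin{enumerate}
\item $\sum_{z\in G^n}\varphi_0(z)^n\le\exp(O(n^{15/16}))$.
\item If $\mathcal A$ is a set of at most $e^{-u}|G|^n$ generating $n$-tuples of $G$, where $u\ge0$, then $\sum_{x\in\mathcal A}w(x)\le\exp(-cu+O(n^{15/16}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[1,n]$ into blocks $I$ of length $\lceil n^{1/2}\rceil$, the last one possibly shorter, and put $v(x):=\prod_I|H_I|^{-|I|}$. The sum of $v$ over the words with a given sequence $(K_I)$ is at most $1$. Hence $\sum_xv(x)\le\exp(O(n^{1/2}))$.

Let $t=\lceil n^{1/4}\rceil$. All but $O(n^{3/4})$ positions lie in a block $I$ that has more than $t$ blocks with the same group $K_I$ on each side. For such a position $m$, Lemma \ref{LO}(2) bounds each of $\varphi_0(x)$, $\varphi_m^+(x)$ and $\varphi^-_{n+1-m}(x)$ by $(1+O(n^{-1/16}))/|H_I|$. Multiplying over $m$ proves (1).

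Suppose that $x$ generates $G$ and $H_I\ne G$. Then some $x_j$ lies outside $H_I$, and either $j\le m$ or $j\ge m$. By Lemma \ref{LO}(3), one of the last two bounds improves by a factor $2$. Let $b(x)$ be the number of positions in blocks with $H_I\ne G$. We obtain
$$w(x)\le2^{-b(x)/2}v(x)\exp(O(n^{15/16})).$$
This settles the sum over tuples with $b(x)\ge u/(2\log|G|)$. The other tuples satisfy $v(x)\le|G|^{b(x)-n}\le e^{u/2}|G|^{-n}$, and for them we use the bound on $|\mathcal A|$.
\end{proof}

\section{Universality: estimates in the Bernoulli case}\label{S4}

We prove three estimates. The first shows that rare patterns of conjugacy classes contribute little to the moments. It allows a few arbitrary entries, which will matter in Section \ref{S5}.

\begin{proposition}\label{rare}
Suppose that the $X_{ij}$ $(i\le j)$ are independent and that all but $k$ of them are Bernoulli. Let $\mathcal B$ be a set of sequences of $n$ conjugacy classes, attained by at most $e^{-u}|G|^n$ elements of $G^n$. Then the expected number of surjections $\pi_1(M_\lambda(X))\to G$ whose sequence of meridian classes lies in $\mathcal B$ is at most $|G|^k\exp(-cu+O(n^{15/16}))$.
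\end{proposition}

\begin{proof}
For a solution, let $x^\theta\in G^n$ be its colours at the cut $J_\theta$. Passing from $J$ to $\gamma J$ acts on a solution as $\Delta^{-1}$, and $\gamma^2J_\theta=J_{\theta+n}$. So $x^{\theta+n}=x^\theta\Delta^{-2}$ is a simultaneous conjugate of $x^\theta$, and $\varphi_m^\pm(x^\theta)$ has period $n$ in $\theta$. Put
$$\Phi_\theta^\pm:=\prod_{m=1}^n\varphi_m^\pm\bigl(x^{\theta\pm(n-m)}\bigr).$$
We claim that for each fixed $x\in G^n$,
\begin{equation}\label{expose}
\EE\bigl(1_{\{x\text{ is a solution at }J_\theta\}}/\Phi_\theta^\pm\bigr)\le|G|^k.
\end{equation}

For the sign $+$, use the first set in \eqref{domains}. Its gates must take $(x,1)$ to the fixed tuple $(x,1)\Delta^{-1}$. Reveal its rows in increasing order, and index them by $m=n,\dots,1$. The row with index $m$ acts on the first $m$ positions. Their colours are known at that time, and they are the first $m$ entries of $x^{\theta+n-m}$, because the omitted gates of earlier rows act on positions greater than $m$. The row strand ends at position $m$ and is not touched again. By Remark \ref{walk}, it receives the required coordinate with conditional probability at most $\varphi_m^+(x^{\theta+n-m})$. For the at most $k$ rows that contain a non-Bernoulli entry, we use $1\le|G|\varphi_m^+$ instead. Successive conditioning gives \eqref{expose}.

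For the sign $-$, use the second set in \eqref{domains}. Undoing its gates must take $(x,1)$ to $(x,1)\Delta$. Undo its rows in decreasing order. The row with index $m$ acts on the last $m$ positions, whose colours are the last $m$ entries of $x^{\theta-n+m}$, and the same argument applies.

By periodicity, every solution satisfies $\prod_{\theta=1}^n\Phi_\theta^+\Phi_\theta^-=\prod_{\theta=1}^nw(x^\theta)^2$. The inequality of arithmetic and geometric means gives
$$1\le\frac1{2n}\sum_{\theta=1}^n\Bigl(\frac{w(x^\theta)}{\Phi_\theta^+}+\frac{w(x^\theta)}{\Phi_\theta^-}\Bigr).$$
Sum this over the solutions in question, and parametrize them by $x^\theta$ in the term with index $\theta$. The possible $x^\theta$ generate $G$, and their classes form a fixed permutation of a sequence in $\mathcal B$. Now apply \eqref{expose} and Lemma \ref{weights}(2).
\end{proof}

The second estimate concerns a \emph{tile}, by which we mean an $L\times L$ square of gates with $0<j-i<n$. It acts on $2L$ consecutive positions.

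\begin{proposition}\label{tile}
Let $W$ and $\widetilde W$ be independent copies of a tile with Bernoulli entries. Then
$$\sum_{x\in G^{2L}}\PP\bigl((x,1)W=(x,1)\widetilde W\bigr)\le\exp(O(L^{47/48})).$$
\end{proposition}

\begin{proof}
Index the gates by $[1,L]^2$ and put $\ell=\lceil L^{1/3}\rceil$. Given $x$ and $W$, let $a_{ij}$ be the colour of the column strand entering the gate $(i,j)$, and let $b_{ij}$ be the colour of the row strand leaving it. Define
$$\alpha(i,j):=-\log\varphi_0(a_{i,j-\ell+1},\dots,a_{ij}),\qquad\alpha'(i,j):=-\log\varphi_0(b_{ij}^{-1},\dots,b_{i+\ell-1,j}^{-1}),$$
with value $0$ if an index leaves the tile. Let $A_T$ and $A'_T$ be the sums of $\alpha$ and $\alpha'$ over $i+j=T$. Both are $O(L)$. Let $L<T\le L+\ell^2$.

First fix the input states and the output states of the tile. We remove its rows and columns one at a time. When the remaining rectangle is $[i,L]\times[1,j]$, reveal and remove row $i$ if $i+j\le T$, and column $j$ otherwise. In the first case we know the inputs of the columns, and the new entries determine their outputs. In the second case we know the outputs of the rows, and by Remark \ref{walk} the new entries determine their inputs. So the states on the boundary of the remaining rectangle are always known. Each removed strand must join two prescribed states. Remark \ref{walk} and the monotonicity of $\varphi_0$ give
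\begin{equation}\label{peel}
\EE\bigl(1_{\{W\text{ maps the input to the output}\}}\exp(A_T+A'_{T+1})\bigr)\le1.
\end{equation}

Next, for a residue $u$ modulo $\ell$, put
$$\Omega_{T,u}:=\ell\sum_{i\equiv u}\bigl(\alpha(i,T-i)+\alpha'(i,T-\ell-i)\bigr).$$
Consider the order ideal of those gates $(i',j')$ for which $i'<i$ and $j'\le T-i$ for some $i\equiv u$. The colours occurring in $\Omega_{T,u}$ are distinct entries of the tuple obtained after applying this ideal, and they are all but $O(\ell^2)$ of its entries. For fixed $W$, this tuple is a bijective function of $x$. Lemma \ref{weights}(1) gives
\begin{equation}\label{count}
\sum_x\exp(-\Omega_{T,u})\le\exp(O(\ell^2+L\ell^{-1/16}))=\exp(O(L^{47/48})).
\end{equation}

Let $\bar A(x,W)$ be the average of $A_T+A'_{T+1}$ over $T$. The average of $\Omega_{T,u}$ over $u$ is $A_T+A'_{T-\ell}$, so its average over $T$ and $u$ is $\bar A+O(L/\ell)$. By symmetry, at the cost of a factor $2$ we may restrict to $\bar A(x,W)\le\bar A(x,\widetilde W)$. On this event
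$$1\le e^{O(L/\ell)}\sum_{T,u,T'}\exp\bigl(-\Omega_{T,u}(x,W)\bigr)\exp\bigl((A_{T'}+A'_{T'+1})(x,\widetilde W)\bigr).$$
Apply \eqref{peel} to $\widetilde W$ with $x$ and $W$ fixed, and then apply \eqref{count}.
\end{proof}

The third estimate is a spectral gap. Put
$$h:=\lfloor n/2\rfloor,\qquad\kappa:=\lceil\sqrt{\log n}\,\rceil,\qquad D:=\lceil\log^2n\rceil,\qquad\rho:=\tfrac12|G|^{-|G|-1}.$$
Fix colours $x$ at some cut. The braid from this cut to any other cut takes the base point of $Y_x$ to a sheet that does not depend on $X$; we call it the sheet at that cut. An interval $I$ of strand numbers is \emph{rich} if it contains $\rho|I|$ or more disjoint subintervals on each of which every conjugacy class occurs. For an interval $I$ of positions, let $\Pi_I$ be averaging over $\FP_I$-orbits on $\ell^2(Y_x)$. It commutes with every framed braid supported on $I$.

We will use the following consequence of the Schur test. If corresponding rows of two doubly stochastic matrices are uniformly within $o(1)$ in total variation, then their difference has operator norm $o(1)$.

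\begin{lemma}\label{half}
Let $D\le m\le n$ and $I=[1,m]$. Let $Q$ be the expectation of $W(\{a<i\le a+D,\ j\le a+m\})$ for Bernoulli entries, acting on a sheet where the positions in $I$ carry the strands $a+1,\dots,a+m$. If $(a,a+\kappa]$ and $(a,a+D]$ are rich, then
$$\|f-f\Pi_I\|^2\le e^{C\kappa}\bigl(\|f\|^2-\|fQ\|^2\bigr).$$
\end{lemma}

\begin{proof}
Take $a=0$ and write $\Pi=\Pi_{[1,\kappa]}$. Factor $Q=Q_1Q_2$, where $Q_1$ consists of the columns $j\le\kappa$. By Lemma \ref{cuts}, $Q_1=\prod_g\frac12(1+g)\cdot\Delta_\kappa^{-1}$, where $g$ runs over $O(\kappa^2)$ generators of $\FP_{[1,\kappa]}$. Let $\eta^2=\|f\|^2-\|fQ_1\|^2$. Each factor $\frac12(1+g)$ moves the current vector by at most $\eta$, so $\|f-fg\|=O(\kappa^2\eta)$ for each generator. Every orbit of this group has $e^{O(\kappa)}$ points. The Poincar\'e inequality on its connected Schreier graph gives
\begin{equation}\label{small}
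\|f-f\Pi\|^2\le e^{C\kappa}\bigl(\|f\|^2-\|fQ_1\|^2\bigr).
\end{equation}

The Markov kernel $Q_2^*$ undoes the columns $j=m,\dots,\kappa+1$ in turn. Undoing column $j$ takes its strand across the first $\min(j-1,D)$ strands and leaves it at position $j$ for good. By Remark \ref{walk} and Lemma \ref{LO}(1), from any starting point the resulting coordinates in $(\kappa,m]$ are jointly uniform up to total variation $O(De^{-c\kappa}+ne^{-cD})=o(1)$. The coordinates outside $I$ do not change. By Proposition \ref{orbits}(1) for $[1,\kappa]$, any two rows of $Q_2^*\Pi$ indexed by the same $\FP_I$-orbit are within $o(1)$. Their average over the orbit is the corresponding row of $Q_2^*\Pi_I$. Hence $\|\Pi Q_2-\Pi_IQ_2\|\le1/2$.

Now let $f$ be a unit vector with $f\Pi_I=0$. If $\|f-f\Pi\|\le1/4$, then $\|fQ\|\le1/4+\|fQ_1\Pi Q_2\|\le3/4$. Otherwise \eqref{small} gives $\|fQ\|^2\le1-e^{-C\kappa}/16$. Since $Q$ commutes with $\Pi_I$, the lemma follows.
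\end{proof}

Let $\Lambda_a:=\{i\le a,\ j\le a+h\}$. We call $\Lambda_{a+D}\setminus\Lambda_a$ the \emph{window} at $a$. It is \emph{good} if the four intervals $(a,a+\kappa]$, $(a,a+D]$, $(a+h,a+h+\kappa]$ and $(a+h,a+h+D]$ are rich.

\begin{proposition}\label{gap}
For Bernoulli entries and a good window, $\EE\,W(\Lambda_{a+D}\setminus\Lambda_a)$ has norm at most $1-e^{-C\kappa}$ on the functions of mean zero on the sheet at $\Lambda_a$.
\end{proposition}

\begin{proof}
The window is $\{i\le a,\ a+h<j\le a+h+D\}$ followed by $\{a<i\le a+D,\ j\le a+h+D\}$, and its gates use distinct entries. Write its expectation as $Q'Q$ accordingly. Lemma \ref{half} applies to $Q$ with $I=[1,h+D]$. The first set is the image under $\gamma$ of a set as in Lemma \ref{half}, with $a+h-n$ in place of $a$ and $m=n-h$. After conjugation by $\Delta$, the lemma therefore applies to $Q'$ with $I'=[h+1,n]$.

On the sheet between $Q'$ and $Q$, the positions $I\cap I'$ carry the rich interval $(a+h,a+h+D]$. By Proposition \ref{orbits}, the coordinates in $I'\setminus I$ are within $o(1)$ of uniform on each $\FP_{I'}$-orbit, and they determine the $\FP_I$-orbit. So every row of $\Pi_{I'}\Pi_I$ is within $o(1)$ of uniform on the sheet, and $\Pi_{I'}\Pi_I$ has norm at most $1/2$ on functions of mean zero.

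Let $f$ be a unit vector of mean zero, $f'=fQ'$ and $\eta^2=1-\|f'Q\|^2$. By Lemma \ref{half}, both $\|f'-f'\Pi_{I'}\|$ and $\|f'-f'\Pi_I\|$ are at most $e^{C\kappa}\eta$. Hence $\sqrt{1-\eta^2}\le\|f'\|\le1/2+2e^{C\kappa}\eta$, which forces $\eta\ge e^{-O(\kappa)}$.
\end{proof}

\section{Universality: the general case}\label{S5}

Let $X$ be $\varepsilon$-balanced. Let $\mu_{ij}$ be the law of $X_{ij}$ and let $\mu_0$ be the Bernoulli law. For $s\in\mathbb C$, consider the complex measures
$$\mu_{ij}^s:=(1-s)\mu_0+s\mu_{ij}.$$
From now on we work in $S_0:=\{0<i+j\le n\}$, the third set in \eqref{domains}. If $S\subset S_0$ is the difference of two nested cuts, let $P_S(s)$ be the average of $W(S)$ with respect to the product of the $\mu_{ij}^s$. It is a polynomial in $s$. We let it act either on $\ell^2(Y_x)$ or on $\ell^2$ of the tuples of states.

Each gate is a fixed braid times a power of $g=t_k$ or $g=\sigma_k^2t_k^\lambda t_{k+1}^\lambda$. By \eqref{action}, $\sigma_k^2t_kt_{k+1}$ multiplies both states by the product of their colours, and it preserves this product. So $g^{|G|}$ fixes all tuples of states. By Lemma \ref{tau}(1), $g^{m_0}$ acts trivially on $Y_x$, where $m_0=|G||H_3(G)|$. The non-trivial Fourier coefficients of $\mu_0$ and $\mu_{ij}$ modulo $m_0$ have modulus at most $1-c$ \cite[Lemma 4.2]{Woo17}. Hence there is a bounded convex open set $\mathcal D\supset[0,1]$, depending only on $G$ and $\varepsilon$, such that every $P_S(s)$ is a contraction for $s$ in a fixed convex neighbourhood of $\overline{\mathcal D}$.

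\begin{lemma}\label{harnack}
For every $S$, every unit vector $f$ and every $s\in\mathcal D$,
$$1-\|fP_S(s)\|\ge c\,\bigl(1-\|fP_S(0)\|\bigr).$$
\end{lemma}

\begin{proof}
Choose a unit vector $f'$ with $\langle fP_S(s),f'\rangle=\|fP_S(s)\|$. The function $1-\operatorname{Re}\langle fP_S(\cdot),f'\rangle$ is harmonic and non-negative on the neighbourhood of $\overline{\mathcal D}$. Compare its values at $s$ and $0$ by Harnack's inequality.
\end{proof}

The constant here does not depend on the number of gates. We write $\|\cdot\|_p$ for the Schatten $p$-norm.

\begin{proposition}\label{trace}
Let $S=\{T<i+j\le T'\}\subset S_0$ with $T'-T\ge n/10$. On $\ell^2((G\times G)^n)$ we have, for all $s\in\mathcal D$,
$$|G|^{-n}\|P_S(s)\|_2^2\le|G|^{-n}\|P_S(s)\|_1\le\exp(O(n^{143/144})).$$
\end{proposition}

\begin{proof}
The first inequality holds for any contraction. Let $L=\lceil n^{1/3}\rceil$, and let $R(s)$ be the operator of an $L\times L$ tile on $\ell^2((G\times G)^{2L})$. Since left translations of the coordinates commute with the action, $|G|^{-2L}\|R(0)\|_2^2$ is the sum in Proposition \ref{tile}. So $R(0)$ has at most $|G|^{2L}\exp(O(L^{47/48}))$ singular values above $1/2$. By Lemma \ref{harnack} and the min--max principle, $R(s)$ has at most this many singular values above $1-c/2$. The dimension is $|G|^{4L}$. Taking $p=\lceil CL\rceil$ with $C$ large, we get
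$$|G|^{-2L}\|R(s)\|_p^p\le\exp(O(L^{47/48})).$$

Order the gates of $S$ by the level $\lceil i/L\rceil+\lceil j/L\rceil$. At least $p$ complete levels lie in $S$. The full tiles in one level act on disjoint sets of positions and cover all but $O(L)$ positions, and the other gates are contractions. So the operator $V$ of a complete level satisfies
$$|G|^{-n}\|V\|_p^p\le|G|^{O(L)}\exp(O(nL^{-1/48}))=\exp(O(n^{143/144})).$$
Apply H\"older's inequality for Schatten norms to $p$ complete levels, and bound the other factors by their operator norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
We count solutions $x$ at the cut $\{i+j\le0\}$. Split $S_0$ at $i+j=n/10$ and $i+j=9n/10$ into consecutive bands $S_1,S_2,S_3$. Let $N=\lfloor n/(20D)\rfloor$, and consider the windows at $a=\lceil n/10\rceil+\nu D$ for $0\le\nu<N$. They are consecutive and lie in $S_2$.

Call $x$ \emph{good} if at least half of these windows are good, and \emph{bad} otherwise. This depends only on the conjugacy classes of the strands. For uniformly random $x$, the windows are good independently, each with probability $1-o(1)$ by the law of large numbers. So the proportion of bad $x$ is at most $e^{-N}$.

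\emph{Bad tuples.} Let $Z(s)$ be the average, with respect to $\prod\mu_{ij}^s$, of the number of bad solutions that generate $G$. If $E$ is the projection onto the tuples of states whose colours are bad and generate $G$, then
$$Z(s)=|G|^{-n}\operatorname{Tr}\bigl(E\,P_{S_0}(s)\,\Delta\bigr).$$
By Proposition \ref{trace}, $|Z(s)|\le\exp(O(n^{143/144}))$ on $\mathcal D$. On the other hand, expand $\prod((1-s)\mu_0+s\mu_{ij})$ and apply Proposition \ref{rare} to each term, with $u=N$. For $|s|\le n^{-2}$ this gives
$$|Z(s)|\le\bigl(|1-s|+|G||s|\bigr)^{n^2}\exp(-cN+O(n^{15/16}))\le\exp(-cn/\log^2n).$$
Let $\psi$ be a conformal map from the unit disc onto $\mathcal D$ with $\psi(0)=0$. It sends a disc of radius $cn^{-2}$ into $\{|s|\le n^{-2}\}$, and $\psi^{-1}(1)$ is a fixed interior point. In the three circles theorem for $Z\circ\psi$ at this point, the inner circle has weight at least $c/\log n$. Therefore
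\begin{equation}\label{bad}
Z(1)\le\exp\bigl(-cn/\log^3n+O(n^{143/144})\bigr).
\end{equation}

\emph{Good tuples.} In a good tuple every conjugacy class occurs at least $cn$ times, so it generates $G$. By Proposition \ref{orbits} with $I=[1,n]$, each sheet of $Y_x$ has $y_x=(1+O(e^{-cn}))|G|^n/N_G$ points. Moreover, the event
$$\{x\text{ is a solution with class }\tau\}$$
says that $W(S_0)\Delta$ takes the base point of $Y_x$ to one specified point. Its probability is $\langle f_xP_{S_2}(1),f'_x\rangle$. Here $f_x$ is the law of the base point after $W(S_1)$, and $f'_x$ is the law of the specified point after $\Delta^{-1}W(S_3)^{-1}$.

By Proposition \ref{gap} and Lemma \ref{harnack}, the norm of $P_{S_2}(1)$ on the functions of mean zero on its sheet is at most
$$\eta:=(1-ce^{-C\kappa})^{N/2}=\exp(-n^{1-o(1)}).$$
So the probability differs from $1/y_x$ by at most $\eta\|f_x\|\|f'_x\|$. Pushing a probability vector forward from $Y_x$ to the tuples of states does not decrease its norm. Hence
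$$\sum_x\|f_x\|^2\le|G|^{-n}\|P_{S_1}(1)\|_2^2,\qquad\sum_x\|f'_x\|^2\le|G|^{-n}\|P_{S_3}(1)\|_2^2.$$
By the Cauchy--Schwarz inequality and Proposition \ref{trace}, the good tuples contribute
$$\sum_{x\text{ good}}\frac1{y_x}+O\bigl(\eta\exp(O(n^{143/144}))\bigr)=N_G+O\bigl(\exp(-n^{1-o(1)})\bigr).$$
Together with \eqref{bad}, this proves the theorem.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{SW}. It remains to treat the cyclic covers.

\begin{proof}[Proof of Corollary \ref{herm}]
Let $C_d=\Z/d\Z$ act through $\zeta_d$ on $B=\bigoplus_{i=1}^r\OO/p^{e_i}\OO$, where $e_1\ge\dots\ge e_r$, and let $G=B\rtimes C_d$. Since $p\nmid d$ and $B^{C_d}=0$, restriction maps the cocycles of $\pi_1(M)$ with values in $B$, twisted by $\chi$, onto $\Hom_\OO(H_\chi,B)$, with kernel of order $|B|$. Therefore
$$\#\Sur(\pi_1(M),G)=|B|\sum_\chi\#\Sur_\OO(H_\chi,B).$$
We have $[G,G]=B$ and $H_2(G)=(\wedge^2_{\Z_p}B)_{C_d}$. The element $\zeta_d$ acts on $\wedge^2_{\Z_p}\OO$ by its norm, which is $1$. It acts on $\OO\otimes_{\Z_p}\OO\cong\OO\times\OO$ by $(\zeta_d^2,1)$, and $\zeta_d^2-1$ is a unit. So $|H_2(G)|=\prod_ip^{e_i}\prod_{i<j}p^{2e_j}$. Summing Theorem \ref{moments} over $\tau$ gives
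$$\EE\sum_\chi\#\Sur_\OO(H_\chi,B)\longrightarrow p^{\sum_i(2i-1)e_i}.$$
For $B=0$ this says that the expected number of $\chi$ tends to $1$. After normalization, the expected counts of the modules $H_\chi$ thus define random $\OO$-modules with the displayed limiting moments. These are the limiting moments of the cokernel of a Haar random Hermitian matrix over $\OO$, and they determine the limiting distribution \cite[Theorems 2.7 and 3.3]{Lee23}. By \cite[Theorem 2.3]{Lee23}, that distribution is the one stated.
\end{proof}

\end{document}
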